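\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\G}{\mathrm G}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}

\begin{document}

\title[Sharpness for all representations of the dual group]{On sharpness in Local Converse Theorems for arbitrary representations of the dual group}
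\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field and let $\G$ be a split symplectic or special orthogonal group of rank $N$, or $\G_2$ with $N=3$. Generic representations of $\G(F)$ are separated, up to outer conjugacy, by their standard $\gamma$-factors twisted by $\GL_r(F)$ with $r\le N$. We prove that this bound cannot be lowered, even for supercuspidal representations and even if the $\gamma$-factors of all algebraic representations of the dual group are used at once. There is no restriction on $p$. The exceptions are $\SO_{2N}$ with $N$ and $p$ both odd, where the supercuspidal bound is smaller, and possibly $\SO_6(\BQ_2)$. In particular, a conjecture of Adrian and Stevens is false.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\BQ_p$, with residue field $k$ of order $q$, and a non-trivial additive character $\psi$ of $F$. A local converse theorem names a family of twisted $\gamma$-factors which separates the generic representations of a group over $F$. Two things limit such a family: the rank $r$ of the twisting groups $\GL_r(F)$, and the representations $\varrho$ of the dual group which are used. We study the following question.
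\begin{itemize}
\item[(Q)] Can one lower the bound on $r$ by allowing more representations $\varrho$?
\end{itemize}

For $\GL_n$, the standard representation and the ranks $r\le\lfloor n/2\rfloor$ suffice \cite{JL,Ch}. This is sharp for $p>n$ \cite{ALST,Ad}, although special families need less \cite{BH14,LS,AHL}. A conjecture attributed to Ramakrishnan \cite[Conjecture 1.2]{YZ} predicted that $r=1$ suffices once exterior powers are allowed. Adrian and Stevens \cite{AS} disproved it for $\GL_4$ and odd $p$. Converse theorems involving non-standard $\varrho$ are studied for general groups by Matringe \cite{M}.

Let $\G$ be one of the split groups $\Sp_{2N},\SO_{2N+1},\SO_{2N}$ with $N\ge2$, or $\G_2$, for which we put $N=3$. Fix a Whittaker datum. As in \cite{AS}, we use the local Langlands correspondence \cite{Ar,GS} to set
\[
\gamma(s,\pi\rtimes\tau,\varrho,\psi)=\gamma(s,(\varrho\circ\varphi_\pi)\otimes\varphi_\tau,\psi).
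\]

\begin{defn}
Representations $\pi,\pi'$ are \emph{$\gamma$-equivalent to level $m$} if these factors agree for the standard representation $\varrho$ and all supercuspidal representations $\tau$ of $\GL_r(F)$, $r\le m$. They are \emph{fully $\gamma$-equivalent to level $m$} if this holds for every algebraic representation $\varrho$ of the dual group. We apply the same terms to homomorphisms from the Weil group to any complex reductive group, connected or not.
\end{defn}

For $\SO_{2N}$ the parameter $\varphi_\pi$ is only given up to $\OO_{2N}(\BC)$-conjugacy, and full equivalence refers to one fixed choice of representatives. We call $\pi,\pi'$ \emph{distinct} if they are not isomorphic and, for $\SO_{2N}$, not conjugate under $\OO_{2N}(F)$. Distinct generic tempered representations are never $\gamma$-equivalent to level $N$: this follows from the theorem for $\GL_n$ and the uniqueness of the generic member of a packet. See \cite{JS,Z,HL,M} and \cite[Theorems 3.2, 4.2]{AS}.

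\subsection{The classical groups and $\G_2$}

The closest earlier work is \cite{AS}. For classical groups it considers the standard representation, and assumes that $p$ is odd and $p>N$. It shows that level $N-1$ does not separate generic tempered representations, nor generic supercuspidal ones if $N$ is even. For odd $N$ it shows that level $N-1$ does separate the generic supercuspidal representations of $\SO_{2N}(F)$, and conjectures the same for $\Sp_{2N}$ and $\SO_{2N+1}$. For $\G_2$ and $p>3$ it shows that level $2$ is insufficient with the two fundamental representations. Our main result treats all $\varrho$ simultaneously, in every residual characteristic.

\begin{thm}[see \S\ref{sub:sharp} and \S\ref{sec:G2}]\label{thm:main}
Let $\G$ be as above. If $\G=\SO_{2N}$ with $N$ odd, assume that $p=2$ and $(N,F)\ne(3,\BQ_2)$. Then there are distinct generic supercuspidal representations of $\G(F)$ which are fully $\gamma$-equivalent to level $N-1$.
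\end{thm}

So for these groups the answer to (Q) is no. For every family of representations $\varrho$ containing the standard one, the optimal bound on $r$ is exactly $N$. For the remaining infinite family we prove the following.

\begin{thm}[see \S\ref{sub:SO}]\label{thm:SO}
Let $\G=\SO_{2N}$, with $N\ge3$ and $p$ both odd.
\begin{enumerate}
\item The least level at which $\gamma$-equivalence separates generic supercuspidal representations is $N-1$.
\item If $N\ge5$, level $N-3$ does not separate them, even if all algebraic representations of $\OO_{2N}(\BC)$ are used.
\item There are distinct generic tempered representations which are $\gamma$-equivalent to level $N-1$. If $p\nmid N$ or $q\equiv1\pmod4$, the equality of $\gamma$-factors holds for all algebraic representations of $\OO_{2N}(\BC)$.
\end{enumerate}
\end{thm}

This falls short of a complete answer to (Q). With all representations of $\OO_{2N}(\BC)$, the optimal supercuspidal level here is $N-2$ or $N-1$, and we do not know which. We also leave (Q) open in the cases excluded from (3), and for $\SO_6(\BQ_2)$. With Remark~\ref{rmk:Q2}, however, the optimal level for the standard representation is determined for every $\G$ and $F$.

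\subsection{The general linear groups}

The same parameters give examples for $\GL_n$.

\begin{cor}\label{cor:GL}
For every $F$ and $n\ge4$ there are non-isomorphic generic tempered representations of $\GL_n(F)$ which are fully $\gamma$-equivalent to level $\lfloor n/2\rfloor-1$. If $n=2N$ with $N$ odd, they can be taken supercuspidal and self-dual, both of any prescribed parity. In particular \cite[Conjecture 1.4]{AS} fails for every odd $N\ge3$.
\end{cor}

The difficulty with general $\varrho$ is that $\varrho\circ\varphi$ has small constituents, often tame ones, and $L$-factors detect them. We construct pairs of parameters related by a symmetry which forces these constituents to agree. The $\varepsilon$-factors of the other constituents are compared by the methods of Deligne and Henniart \cite{DH}. The use of depths with large denominator goes back to \cite{ALST,Ad}. From \cite{AS} we take the idea of making quadratic twists of two summands, and that of using $\SL_3\subset\G_2$.

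\section{Representations of the Weil group and $\gamma$-factors}

Write $W=W_F\supset I\supset P$ for the Weil group and its inertia and wild inertia subgroups, $W^u$ ($u>0$) for the upper ramification groups, and $\chi_0$ for the unramified quadratic character. Representations of $W$ are smooth, semisimple and finite-dimensional. We identify characters of $W_M$ and of $M^\times$, and a subscript $M$ on a representation denotes restriction to $W_M$. We abbreviate $\varrho\circ\varphi$ to $\varrho\varphi$.

\subsection{Slopes and cocycles}

The \emph{slope} of an irreducible representation is the infimum of the $u>0$ for which $W^u$ acts trivially. A representation $X$ is \emph{pure} if its constituents all have the same slope, and \emph{wild} if $X^P=0$. We use the following standard facts \cite{Se}.
\begin{itemize}
\item Swan conductors are integers. So a pure representation of dimension $n$ whose slope has denominator $n$ is irreducible on $I$. It is then multiplicity-free on $P$, and not isomorphic to a non-trivial unramified twist of itself.
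\item The tensor product of pure representations of different slopes is pure of the larger slope.
\item Restriction to a tame extension multiplies slopes by the ramification index, and induction divides them by it.
\end{itemize}
Let $\CD_N$ be the set of positive rationals with denominator at least $N$. It contains every rational in $(0,1/N]$, and it contains no slope of a representation of dimension less than $N$.

Suppose $\varphi:W\to\CG$ normalizes a diagonalizable subgroup $S$, and $z:W\to S$ is a cocycle. Then $z\varphi$ is a homomorphism. If $V$ is a subspace of a representation of $\CG$, stable under $S$ and $\varphi(W)$, then the action $V_z$ of $W$ through $z\varphi$ is
\begin{equation}\label{eqn:weights}
V_z\cong\textstyle\bigoplus_\nu\Ind_{M_\nu/F}(Y_\nu\otimes\nu z).
\end{equation}
Here $\nu$ runs over representatives for the $W$-orbits of characters of $S$ in $V$, the group $W_{M_\nu}$ is the stabilizer of $\nu$, and $Y_\nu$ is the $\nu$-eigenspace with the action through $\varphi$.

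Let $A$ be a finite abelian $p$-group on which $W/P$ acts, with $I$ acting through a cyclic group $\langle\iota\rangle$ of order $n$.
\begin{itemize}
\item[(C1)] Tate's Euler characteristic formula gives $|H^1(W,A)|\ge|A|$. If $A^I=1$ then, as $p\nmid n$, the same holds for every subquotient, and $H^1(W,A)$ restricts injectively to $P$.
\item[(C2)] If $z:W\to A$ is a cocycle, each jump of the filtration $z(W^u)$ has the form $j/n$. The eigenvalues of $\iota$ on the corresponding graded piece are among the $\zeta^{jp^i}$, for a fixed primitive $n$th root of unity $\zeta\in\bar k$.
\end{itemize}
Indeed, in (C2) the graded piece is an equivariant quotient of $U_M^j/U_M^{j+1}$, where $M$ is the field cut out by the action on $A$.

\subsection{Local factors}

For a character $\mu$ of $W$ put
\[
\delta_\mu(X)=\gamma(s,X\otimes\mu,\psi)/\gamma(s,X,\psi).
\]
This is multiplicative in $X$, and $\delta_\mu(\Ind_{M/F}X)=\delta_{\mu_M}(X)$, computed with $\psi\circ\tr_{M/F}$. The next lemma is in substance due to Deligne and Henniart \cite[\S4]{DH}.

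\begin{lem}\label{lem:c}
Let $X$ be wild.
\begin{enumerate}
\item There is a unique $c(X)\in F^\times/U_F^1$ with $\delta_\mu(X)=\mu(c(X))^{-1}$ for all tame $\mu$.
\item If each slope of $Y$ is less than each slope of $X$, then $c(X\otimes Y)=c(X)^{\dim Y}$.
\item $c(X^\vee)=(-1)^{\dim X}c(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a character $\theta$ of slope $d\ge1$, (1) holds with $c$ defined by $\theta(1+x)=\psi(cx)$ for $x\in\mathfrak p_F^d$ \cite[\S23.8]{BH06}. In general we may assume $X,Y$ irreducible with finite image. Let $d$ be the slope of $X$. As $X(W^d)$ is abelian, $X$ is induced from a representation on which $W^d$ acts by scalars. Brauer's theorem, applied modulo these scalars, writes $X$ as an integral combination of representations $\Ind_{M/F}\theta$, where $W_M\supseteq W^d$ and the character $\theta$ is non-trivial on $W^d$ and trivial on all deeper ramification groups. This proves (1), with $c(\Ind_{M/F}\theta)=\N_{M/F}c(\theta)$.

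Since $W^d$ is also a ramification group of $W_M$, this reduces (2) to the case of a character $X=\theta$. Write $Y$ as an integral combination of representations $\Ind_{M/F}\eta$, with $W_M\supseteq W^d$ and $\eta$ a character trivial on $W^d$. Then $c(\theta_M\eta)=c(\theta_M)$. Moreover $c(\theta_M)=c(\theta)$ in $M^\times/U_M^1$. To see this we may take $M/F$ Galois. Its ramification breaks are less than $d$, so $\N(1+x)\equiv1+\tr x$ modulo $\mathfrak p_F^{d+1}$ on the unit group corresponding to $W^d$ \cite[Chapter V]{Se}. Hence $c(\theta\otimes\Ind_{M/F}\eta)=c(\theta)^{[M:F]}$, which gives (2).

Finally, (3) follows from $\gamma(s,X,\psi)\gamma(1-s,X^\vee,\psi)=\det X(-1)$.
\end{proof}

Once, we will need the following case of \cite[Th\'eor\`eme 4.6]{DH}.
\begin{itemize}
\item[(DH)] Let $X$ be wild, and let $Y$ be a virtual representation of dimension $0$ and trivial determinant. If each slope of $Y$ is less than half of each slope of $X$, then $\varepsilon(s,X\otimes Y,\psi)=1$.
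\end{itemize}

\subsection{Comparing two parameters}

Write $U\sim_NU'$ if $U\cong B\oplus C$ and $U'\cong B\oplus C'$, where $C,C'$ have the same slopes with the same multiplicities, all in $\CD_N$.

\begin{lem}\label{lem:unr}
\begin{enumerate}
\item If $U\sim_NU'$, then $\delta_\mu(U\otimes\tau)=\delta_\mu(U'\otimes\tau)$ whenever $\mu$ is unramified and $\dim\tau<N$.
\item Let $\Sigma,\Sigma':W\to\CH$ satisfy $\Sigma(wP)=\Sigma'(wP)$ for all $w\in W$ and $\Sigma(W^u)=\Sigma'(W^u)$ for all $u>0$. If the jumps of this filtration lie in $\CD_N$, then $\varrho\Sigma\sim_N\varrho\Sigma'$ for all representations $\varrho$ of $\CH$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $C\otimes\tau$ and $C'\otimes\tau$ are wild, with the same dimension and conductor. In (2), the two actions have the same slope decomposition and agree on the $P$-fixed space.
\end{proof}

\begin{lem}\label{lem:exchange}
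Let $\CH\subset\CG$ be reductive, let $\Sigma,\Sigma':W\to\CH$ be conjugate in $\CG$, and let $z$ be a homomorphism from $W$ to the centre of $\CH$. Suppose that
\[
\delta_{\varrho z}(\varrho\Sigma\otimes\tau)=\delta_{\varrho z}(\varrho\Sigma'\otimes\tau)
\]
whenever $\dim\tau<N$ and $\varrho$ is an irreducible representation of $\CH$, where $\varrho z$ is viewed as a character. Then $z\Sigma,z\Sigma':W\to\CG$ are fully $\gamma$-equivalent to level $N-1$.
\end{lem}

\begin{proof}
Let $\varrho$ be a representation of $\CG$, with $\varrho|_{\CH}=\bigoplus\varrho_i$ and the $\varrho_i$ irreducible. Then
\[
\gamma(s,\varrho(z\Sigma)\otimes\tau,\psi)=\gamma(s,\varrho\Sigma\otimes\tau,\psi)\textstyle\prod_i\delta_{\varrho_iz}(\varrho_i\Sigma\otimes\tau).
\]
No factor on the right changes when $\Sigma$ is replaced by $\Sigma'$.
\end{proof}

\begin{lem}\label{lem:cocycle}
Let $\CG$ be $\OO_{2N}(\BC)$ or $\Sp_{2N}(\BC)$. Let $S\subset\CG$ be a torus normalized by $\varphi:W\to\CG$, centralized by $\varphi(P)$, and with no non-trivial $W$-invariant character. Let $z:W/P\to S$ be a cocycle, and let $V$ be the part of slope $d>0$ of some $\varrho\varphi$. If $\tau$ is pure of slope different from $d$, then
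\[
\gamma(s,V_z\otimes\tau,\psi)=\gamma(s,V_{z^{-1}}\otimes\tau,\psi).
\]
\end{lem}

\begin{proof}
The space $V$ is stable under $S$. The determinant of $S$ on $V$ is a $W$-invariant character, so $\det V_z=\det V$. By \eqref{eqn:weights} and Lemma~\ref{lem:c},
\[
R(z,\tau):=\frac{\gamma(s,V_z\otimes\tau,\psi)}{\gamma(s,V\otimes\tau,\psi)}=\prod_\nu(\nu z)\bigl(c(Y_\nu\otimes\tau_{M_\nu})\bigr)^{-1}.
\]
Hence $R(z^{-1},\tau)=R(z,\tau)^{-1}$, and we must show that $R(z,\tau)^2=1$.

All representations of $\CG$ are self-dual, so $V_z$ and $V$ are self-dual. As their determinants agree, the functional equation gives $R(z,\tau)R(z,\tau^\vee)=1$. On the other hand, by Lemma~\ref{lem:c}, replacing $\tau$ by $\tau^\vee$ multiplies $c(Y_\nu\otimes\tau_{M_\nu})$ by $\epsilon^{\dim Y_\nu}$. Here $\epsilon=1$ if the slope of $\tau$ is less than $d$, and $\epsilon=(-1)^{\dim\tau}$ otherwise. Since
\[
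\textstyle\prod_\nu(\nu z)(\epsilon)^{\dim Y_\nu}=(\det V_z/\det V)(\epsilon)=1,
\]
we get $R(z,\tau^\vee)=R(z,\tau)$, as required.
\end{proof}

\subsection{Wild representations of odd dimension}

We begin with dimensions prime to $p$. Write $\Phi_n$ for the $n$th cyclotomic polynomial.

\begin{lem}\label{lem:D}
Let $n\ge3$ be odd and prime to $p$. Let $W/P$ act on $S=(\BC^\times)^n$ through a finite group of automorphisms, with the image of $I$ generated by an $n$-cycle $\iota$. Then there is a cocycle $D:W\to S$ such that:
\begin{enumerate}
\item $D$ takes all its values in $D(P)$, and the product of its coordinates is $1$;
\item the jumps of $D(W^u)$ have denominator $n$;
\item the sum of the $n$ coordinate characters of $D|_P$ is wild and not self-dual.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the kernel of $\Phi_n(\iota)$ on the $p$-power torsion of $S$. It is infinite, divisible and $W$-stable, it has $A^I=1$, and its elements have coordinate product $1$. Thus $H^1(W,A[p^j])=H^1(W,A)[p^j]$. By (C1), $H^1(W,A)$ is infinite with finite $2$-torsion, so it contains a class of order greater than $2$.

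Let $A_1$ be the image of $P$ under this class. By (C1) the class vanishes in $H^1(W,A/A_1)$, so it is represented by a cocycle $D$ with values in $A_1$. This gives (1), and (2) follows from (C2). By (C1) again, $D^2|_P\ne1$. The coordinates of $D|_P$ are conjugate, so none is self-dual. Their number is odd, and (3) follows.
\end{proof}

When $p$ divides the dimension we use Deligne's theorem \cite{De} that there is an isomorphism
\[
W_F/W_F^1\cong W_{k((T))}/W_{k((T))}^1
\]
respecting inertia, Frobenius and the upper filtration. We identify representations with all slopes less than $1$ through it. For a finite field $k'$ of odd characteristic $p$, let $\alpha$ be the $k'$-automorphism $T\mapsto-T$ of $k'((T))$. The representations in the next lemma are parameters of simple supercuspidal representations, whose structure is known \cite{BH14,IT}. We construct them directly in order to see the action of $\alpha$.

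\begin{lem}\label{lem:kappa}
Let $p$ be odd and $Q>1$ a power of $p$. There are representations $\kappa_b$ of $W_{k'((T))}$, for $b\in k'^\times$, with finite image, dimension $Q$ and slope $1/Q$, such that:
\begin{enumerate}
\item $\alpha^*\kappa_b\cong\kappa_{-b}\cong\kappa_b^\vee$, and $\Gal(k'/\BF_p)$ permutes the $\kappa_b$ through its action on $b$;
\item $|\kappa_b(I)|$ divides $Q^3(Q+1)$;
\item $\kappa_b|_P$ is irreducible, and $W^{1/Q}$ acts by a character of order $p$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to construct one such $\kappa$ over $\BF_p((T))$, with $\alpha^*\kappa\cong\kappa^\vee$, and to pull it back along $T\mapsto bT$.

The curve $y^Q-y=x^{Q+1}$ over $\overline{\BF}_p$ has one point at infinity, where $x,y$ have poles of orders $Q,Q+1$. This point is fixed by the group $\Gamma$, of order $Q^3(Q+1)$, of the automorphisms
\[
(x,y)\mapsto(\zeta x+\beta,\ y-\zeta\beta^Qx+\lambda),\qquad \zeta^{Q+1}=1,\quad \beta^{Q^2}=-\beta,\quad\lambda^Q-\lambda=\beta^{Q+1}.
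\]
The function $T=(x^{Q^2}+x)^{-Q-1}$ is $\Gamma$-invariant and vanishes to order $|\Gamma|$ at infinity. So the completion at infinity is a Galois extension of $\overline{\BF}_p((T))$ with group $\Gamma$. The curve and $T$ are defined over $\BF_p$, so $W_{\BF_p((T))}$ maps onto $\Gamma\rtimes\BZ$.

The subgroup $H$ where $\zeta=1$ is a Heisenberg group, with centre $Z=\{\beta=0\}\cong\BF_Q$ and commutator form $\pm(\beta^Q\beta'-\beta\beta'^Q)$. Using the uniformizer $x/y$, one finds the lower ramification groups $\Gamma_1=H$, $\Gamma_2=\dots=\Gamma_{Q+1}=Z$ and $\Gamma_{Q+2}=1$.

Let $\omega$ be a non-trivial character of $Z$ factoring through the trace to $\BF_p$. It is fixed by $\Gamma\rtimes\BZ$. There is a unique irreducible representation of $H$ with central character $\omega$, and it has dimension $Q$. As $[\Gamma:H]$ is prime to $p$, it has a unique extension to $\Gamma$ with determinant of $p$-power order. By uniqueness this is Frobenius-invariant, so it extends to a representation $\kappa$ of $\Gamma\rtimes\BZ$. Its Swan conductor is $Q(Q^3+Q^2)/|\Gamma|=1$.

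Choose $\epsilon$ with $\epsilon^{Q+1}=-1$. The automorphism $(x,y)\mapsto(\epsilon x,-y)$ lifts $\alpha$, normalizes $\Gamma$ and inverts $Z$. By uniqueness again, $\alpha^*\kappa\cong\kappa^\vee\otimes\mu$ with $\mu$ unramified. Twisting $\kappa$ by an unramified square root of $\mu^{-1}$ gives $\alpha^*\kappa\cong\kappa^\vee$. Then $\det\kappa$ has finite order, so $\kappa$ has finite image.
\end{proof}

\begin{lem}\label{lem:alpha}
Let $X$ be a representation of $W_{k'((T))}$, with $p$ odd. If $v_2(|X(I)|)<v_2(|k'|-1)$, then $\alpha^*(X^P)\cong X^P$. Moreover, $v_2(Q+1)<v_2(|k'|-1)$ whenever $|k'|\equiv1\pmod4$ and $Q$ is a power of $p$.
\end{lem}

\begin{proof}
A constituent of $X^P$ is induced from a tame character $\mu$ of some $k''((T))^\times$, and $\alpha$ changes $\mu$ only by multiplying $\mu(T)$ by $\mu(-1)$. The order of $\mu$ on $k''^\times$ divides $|X(I)|$, so $\mu(-1)=1$.

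For the last assertion, $v_2(Q+1)=1$ if $p\equiv1\pmod4$. Otherwise $|k'|$ is a power of $p^2$, and $v_2(Q+1)\le v_2(p+1)<v_2(p^2-1)$.
\end{proof}

Recall that a non-trivial irreducible representation of a group of odd order is never self-dual. So for odd $p$, a wild representation of odd dimension is not self-dual on $P$.

\begin{cor}\label{cor:odd}
Let $n\ge3$ be odd, and suppose that $p\nmid n$ or $q\equiv1\pmod4$. There is an $n$-dimensional representation $\kappa$ of $W$ with finite image, pure of slope with denominator $n$ and not self-dual on $P$, such that $\varrho\kappa\sim_n\varrho\kappa^\vee$ for every representation $\varrho$ of $\GL_n(\BC)$. If $p\nmid n$, we may take $\det\kappa=1$.
\end{cor}

\begin{proof}
Suppose $p\nmid n$. Let $\Pi$ be the permutation representation on the $n$th roots of a uniformizer, twisted by its determinant. Take $\kappa=D\Pi$, with $D$ as in Lemma~\ref{lem:D}. Then $\kappa^\vee=D^{-1}\Pi$, and Lemma~\ref{lem:unr}(2) applies.

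Otherwise write $n=Qn'$, with $Q>1$ a power of $p$ and $p\nmid n'$, and induce $\kappa_1$ from $k((T^{1/n'}))$. The result $\kappa$ has slope $1/n$. As $n'$ is odd, $\alpha$ lifts to $T^{1/n'}\mapsto-T^{1/n'}$, so $\alpha^*\kappa\cong\kappa^\vee$; also $v_2(|\kappa(I)|)\le v_2(Q+1)$. By Lemma~\ref{lem:alpha}, $\varrho\kappa$ and its dual $\varrho\kappa^\vee$ have isomorphic $P$-fixed parts. Their other slopes agree and lie in $(0,1/n]$.
\end{proof}

\subsection{Self-dual representations}

Let $L/L_0$ be an unramified quadratic extension. An irreducible representation $\kappa$ of $W_L$ is \emph{conjugate-dual} if its Galois conjugate is isomorphic to $\kappa^\vee$. Then $\Ind_{L/L_0}\kappa$ has an invariant symmetric or alternating form for which both blocks are isotropic, and twisting $\kappa$ by the unramified quadratic character changes the parity of this form \cite[\S3]{GGP}. Further induction preserves the parity. We also need totally ramified examples.

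\begin{lem}\label{lem:sd}
Let $n$ be even, let $\varpi$ be a uniformizer of $F$, and let $E=F(\varpi_E)$ with $\varpi_E^n=\varpi$. Fix a parity, and fix $u$ such that $W^u$ fixes the Galois closure $\tilde E$ of $E$. For all large $m$ prime to $n$, there is a self-dual representation $\sigma=\Ind_{E/F}\theta$ of this parity, pure of slope $m/n$, in which $W^u$ acts by $n$ distinct characters. In the orthogonal case, $\det\sigma$ is the quadratic character attached to the discriminant of $X^n-\varpi$.
\end{lem}

\begin{proof}
Let $\psi_1$ be an additive character of $F$ trivial on $\mathfrak p_F$ but not on $\mathcal O_F$, and extend the logarithm to $E^\times$ by $\log\varpi=0$. Put $E_0=F(\varpi_E^2)$. As $m$ is odd, the character $x\mapsto\psi_1(\tr_{E/F}(\varpi_E^{-m}\log x))$ is trivial on $E_0^\times$. Take this as $\theta$ in the orthogonal case. In the symplectic case, multiply it by a fixed extension to $E^\times$ of the class field character of $E/E_0$. Then $\Ind_{E/E_0}\theta$, and so $\sigma$, has the required parity. In the orthogonal case $\det\sigma=\det\Ind_{E/F}1$.

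For large $m$ the conductor of $\theta$ is $m+n-\mathfrak d$, where $\mathfrak d$ is the exponent of the different. So $\sigma$ has Swan conductor $m$. Over $\tilde E$, the conjugates of $\theta$ are given, up to fixed characters, by the same formula with the distinct elements $\zeta\varpi_E^{-m}$, $\zeta^n=1$. Their conductors, and those of their ratios, tend to infinity with $m$. So for large $m$ they are distinct on $W^u$, and $\sigma$ is pure.
\end{proof}

\section{Classical groups}

For classical $\G$, the generic supercuspidal representations correspond bijectively, up to outer conjugacy, to the representations of $W$ which have the standard dimension and trivial determinant, and are multiplicity-free sums of irreducible representations of the parity of the dual group. More generally, each tempered packet has a unique generic member, up to outer conjugacy. See \cite[Theorem 1.5.1, Proposition 8.3.2]{Ar}, \cite{At} and \cite[Theorem 3.3]{Xu}. We may therefore work with parameters throughout.

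\subsection{Sharpness results}\label{sub:sharp}

We construct three kinds of pairs.

\begin{thm}\label{thm:even}
Let $N$ be even and $\CG=\Sp_{2N}(\BC)$ or $\SO_{2N}(\BC)$. There are $\varphi,\varphi':W\to\CG$, non-isomorphic as representations and fully $\gamma$-equivalent to level $N-1$, each the sum of two distinct irreducible $N$-dimensional representations of the parity of $\CG$.
\end{thm}

\begin{thm}\label{thm:odd}
Let $N\ge3$ be odd and $\CG=\Sp_{2N}(\BC)$ or $\OO_{2N}(\BC)$. There are non-isomorphic irreducible wild representations $\varphi_\pm:W\to\CG$ such that
\[
\gamma(s,\varrho\varphi_+\otimes\tau,\psi)=\gamma(s,\varrho\varphi_-\otimes\tau,\psi)
\]
for every representation $\varrho$ of $\CG$ and every pure $\tau$ whose slope is not in $\CD_N$. In the orthogonal case, $\det\varphi_\pm=\chi_0$.
\end{thm}

\begin{thm}\label{thm:dyadic}
Let $p=2$ and let $N\ge3$ be odd, with $(N,F)\ne(3,\BQ_2)$. The conclusion of Theorem~\ref{thm:even} holds for $\CG=\SO_{2N}(\BC)$.
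\end{thm}

Full $\gamma$-equivalence is preserved by composition with an algebraic homomorphism. Using $g\mapsto g\oplus\det g$ from $\OO_{2N}(\BC)$ to $\SO_{2N+1}(\BC)$ when $\G=\Sp_{2N}$, we obtain Theorem~\ref{thm:main} for the classical groups. Using the inclusions of $\CG$ in $\GL_{2N}(\BC)$ and $\GL_{2N+1}(\BC)$, we obtain Corollary~\ref{cor:GL}. We prove the three theorems in the next three subsections.

\subsection{Even rank}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\CG_1$ be $\Sp_N(\BC)$ or $\OO_N(\BC)$, according to the parity of $\CG$, and put $\CH=\CG\cap(\CG_1\times\CG_1)$. As $N$ is even, $(1,-1)$ lies in $\CH$ and the interchange of the two summands lies in $\CG$. We will find irreducible $\sigma_1,\sigma_2:W\to\CG_1$ with the same determinant, and a quadratic character $\chi$, such that, with $\Sigma=(\sigma_1,\sigma_2)$ and $\Sigma'=(\sigma_2,\sigma_1)$:
\begin{itemize}
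\item[(a)] $\sigma_1$ is not isomorphic to $\sigma_2$, $\chi\sigma_2$ or $\chi\sigma_1$;
\item[(b)] $\delta_\chi(\varrho\Sigma\otimes\tau)=\delta_\chi(\varrho\Sigma'\otimes\tau)$ for all representations $\varrho$ of $\CH$ and all $\tau$ with $\dim\tau<N$.
\end{itemize}
By Lemma~\ref{lem:exchange} with $z=(1,\chi)$, the pair $\varphi=\sigma_1\oplus\chi\sigma_2$, $\varphi'=\sigma_2\oplus\chi\sigma_1$ then proves the theorem. Write $N=QN'$, with $Q$ a power of $p$ and $p\nmid N'$.

\smallskip
\emph{Case 1: $p$ is odd and $(q,N)\ne(3,2)$.}
Let $E/F$ be unramified of degree $N'$, with Frobenius $\phi$ and involution $\jmath=\phi^{N'/2}$. Let $\chi$ be a ramified quadratic character. Then $\chi_E$ is tame and non-trivial, and $\chi_E(-1)=1$.

By the normal basis theorem there is a non-zero $\beta\in k_E$ killed by $\Phi_{N'}(\phi)$. Let $\eta$ be the character of $E^\times$ which is trivial on a uniformizer $\varpi$ of $F$ and on the roots of unity of order prime to $p$, and sends $1+\varpi x$ to $\exp(2\pi i\tr_{k_E/\BF_p}(\beta\bar x)/p)$. Then $\eta^\jmath=\eta^{-1}$. Any product of conjugates of $\eta$ arises in the same way from an element killed by $\Phi_{N'}(\phi)$. As $p\nmid N'$, it follows that
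\begin{itemize}
\item[($*$)] each non-trivial product of conjugates of $\eta$ has slope $1$, and its $N'$ conjugates are distinct on $W^1$.
\end{itemize}

Next we choose a $Q$-dimensional representation $\kappa$ of $W_E$, conjugate-dual for $\jmath$. If $Q>1$, take $\kappa_b$ with $\jmath(b)=-b$. If $Q=1$, take a faithful character of $E^\times/(E^\jmath)^\times U_E^1$, a cyclic group of order $q^{N/2}+1>4$. After an unramified quadratic twist if necessary, $\sigma_0=\Ind_{E/F}\kappa$ takes values in $\CG_1$. It has $N'$ blocks, paired by $\jmath$, and maps $W_E$ into a Levi subgroup $\GL_Q(\BC)^{N'/2}$.

The conjugates of $\eta$ define a homomorphism from $W_E$ onto a $p$-group $A$ of block-scalar matrices, central in this Levi subgroup. As $p\nmid N'$, it extends to a cocycle $z:W\to A$. Put
\[
\sigma_1=z\sigma_0\cong\Ind_{E/F}(\kappa\eta),\qquad\sigma_2=z^{-1}\sigma_0\cong\Ind_{E/F}(\kappa\eta^{-1})\cong\Ind_{E/F}(\kappa^\vee\eta).
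\]
These have the same determinant. By ($*$) and Clifford theory they are irreducible, and (a) says that $\kappa$ is not isomorphic to $\kappa^\vee$, $\chi_E\kappa^\vee$ or $\chi_E\kappa$. For $Q>1$ this holds because $\kappa|_P$ is irreducible and not self-dual. For $Q=1$ it holds because $\kappa^2$ has order greater than $2$.

For (b), embed $A$ in $\CH$ by $a\mapsto(a,a^{-1})$ and apply \eqref{eqn:weights} to $(\sigma_0,\sigma_0)$. The trivial character of $A$ contributes equally to $\varrho\Sigma$ and $\varrho\Sigma'$. By ($*$), any other character $\nu$ has stabilizer $W_E$. With $\eta'=\nu z$ and $Y=Y_\nu$, its two contributions are $\Ind_{E/F}(Y\eta')$ and $\Ind_{E/F}(Y\eta'^{-1})$. Here $Y$ is obtained by applying an algebraic representation of $\GL_Q(\BC)^{N'/2}$ to conjugates of $\kappa$. Hence $Y^\jmath\cong Y^\vee$, and the second contribution is isomorphic to $\Ind_{E/F}(Y^\vee\eta')$. It is therefore enough to prove
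\begin{equation}\label{eqn:YZ}
\delta_{\chi_E}(Y\otimes Z)=\delta_{\chi_E}(Y^\vee\otimes Z)
\end{equation}
for each irreducible constituent $Z$ of $\eta'\otimes\tau_E$.

If $Z$ has slope less than $1$, then $W^1$ acts on $Z\eta'^{-1}\subset\tau_E$ by $\eta'^{-1}$. By ($*$) we get $N'\dim Z\le\dim\tau<N$, so $\dim Z<Q$. When $Q=1$, this shows that $Z$ is wild. As $Y$ is then tame, Lemma~\ref{lem:c}(2) gives \eqref{eqn:YZ}.

When $Q>1$, it shows that the slope of $Z$ is not in $(0,1/Q]$. Write $Y=Y^P\oplus C$, so that the slopes of $C$ lie in $(0,1/Q]$. By Lemma~\ref{lem:c}(2),(3) we have $c(C^\vee\otimes Z)=\pm c(C\otimes Z)$, and $\chi_E(-1)=1$. Finally, $\alpha^*Y\cong Y^\vee$ and $v_2(|Y(I)|)\le v_2(Q+1)$, by Lemma~\ref{lem:kappa}. As $|k_E|$ is an odd square, Lemma~\ref{lem:alpha} shows that $Y^P$ is self-dual. This proves \eqref{eqn:YZ}.

\smallskip
\emph{Case 2: $(q,N)=(3,2)$.}
Take $\chi=\chi_0$. Let $E/F$ be ramified quadratic, with $E=\BQ_3(\sqrt{-3})$ if $F=\BQ_3$. The anti-invariant part of $E^\times/E^{\times3}$ has dimension at least $[F:\BQ_3]$, and dimension $2$ if $F=\BQ_3$. Each $U_E^j/U_E^{j+1}$ has order $3$, so there are anti-invariant cubic characters $\eta,\eta'$ of $E^\times$ with different slopes. By (C2) these slopes are odd integers.

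Choose a tame character $\xi$ of $E^\times$ such that $\Ind_{E/F}\xi$ lies in $\CG_1$ with isotropic blocks. Put $\sigma_1=\Ind_{E/F}(\xi\eta\eta')$ and $\sigma_2=\Ind_{E/F}(\xi\eta\eta'^{-1})$. Both are irreducible on $I$, and they differ on $P$, so (a) holds. For every $u>0$ we have $(\eta,\eta')(W^u)=\eta(W^u)\times\eta'(W^u)$, so $\Sigma(W^u)=\Sigma'(W^u)$. Also $\Sigma(P)=\mu_3\times\mu_3$ contains every $\Sigma'(w)\Sigma(w)^{-1}$. The jumps have denominator $2$, so Lemma~\ref{lem:unr} gives (b).

\smallskip
\emph{Case 3: $p=2$.}
Again take $\chi=\chi_0$. Apply Lemma~\ref{lem:sd} with $n=N$, choosing $u$ so large that all quadratic characters of $W_{\tilde E}$ are trivial on $W^u$. We get a monomial representation $\sigma$ in $\CG_1$, of slope $d>u$ with denominator $N$. The last ramification group $A=\sigma(W^d)$ consists of diagonal matrices with entries $\pm1$, and commutes with $\sigma(P)$. It has determinant $1$, since $d\notin\BZ$. Every cocycle $z:W\to A$ is trivial on $W^u$.

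Take $\sigma_1=\sigma$ and $\sigma_2=z\sigma$. Then $\Sigma'=(z,z)\Sigma$, and $(z,z)$ takes values in $\Sigma(W^d)$. So $\varrho\Sigma$ and $\varrho\Sigma'$ agree on the $W^d$-fixed space and are pure of slope $d$ on its complement. Lemma~\ref{lem:unr}(1) gives (b).

It remains to choose $z$ so that (a) holds. We have $\chi\sigma\not\cong\sigma$. Let $E'=F(\varpi_E^Q)$ be the maximal tame subextension of $E/F$. Since $A$ commutes with $\sigma(P)$, the first coordinate of $z$ is a character $\mu$ of $W_{E'}$. An isomorphism $\sigma\cong\chi^jz\sigma$ commutes with $\sigma(W^u)$, so it is diagonal, and then $\mu\chi^j$ is trivial on $W_E$.

The only quadratic subextension of $E/E'$ is $E'(\sqrt\varpi)$. Indeed, $X^Q-\varpi_E^Q$ is reducible over such a field, so by Capelli's criterion $\varpi_E^Q$ is a square there or $-4$ times a fourth power, and valuations exclude the latter. Thus (a) can fail only if $\mu$ is the restriction of an element of $\langle\chi,\omega\rangle$, where $\omega$ is the character of $F(\sqrt\varpi)/F$.

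If $-1\in A$, take for $z$ a quadratic character of $F^\times$ outside this group. One exists because $|F^\times/F^{\times2}|\ge8$, and it remains outside on restriction to the odd-degree extension $E'$. If $-1\notin A$, then $A^I=1$, as $\sigma|_I$ is irreducible. By (C1) there is a cocycle $z$ which is non-trivial on $P$, and so not scalar on $P$. Its coordinates on $P$ are the conjugates of $\mu$, so $\mu$ does not extend to $W$.
\end{proof}

\subsection{Odd rank}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Write $N=QN'$ as before. Let $E/F$ be generated by an $N'$th root of a uniformizer, let $K/F$ be unramified quadratic, and put $L=EK$. We first choose a $Q$-dimensional representation $\kappa$ of $W_L$, conjugate-dual for $L/E$, such that $\varphi_0=\Ind_{L/F}\kappa$ lies in $\CG$. We write $S\cong(\BC^\times)^{N'}$ for the torus of block-scalar matrices in $\CG$.
\begin{itemize}
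\item If $Q=1$, let $\xi$ be the trivial or the unramified quadratic character of $W_L$, chosen so that $\Pi=\Ind_{L/F}\xi$ lies in $\CG$. Take $\varphi_0=D\Pi$, with $D:W\to S$ as in Lemma~\ref{lem:D}. Thus $\kappa=\theta\xi$, where $\theta$ is the first coordinate of $D$.
\item If $Q>1$, then $p$ is odd. Work over $k((T))$, with $E$ corresponding to $k((T^{1/N'}))$. Take for $\kappa$ the representation $\kappa_b$ of $W_L$ with $b^q=-b$, or its unramified quadratic twist, according to the parity.
\end{itemize}
In both cases $\Ind_{L/K}\kappa$ is pure of slope with denominator $N$ and is not self-dual on $P$. All positive slopes of each $\varrho\varphi_0$ lie in $\CD_N$.

The group $L^\times/E^\times U_L^1$ is cyclic of order $q+1$. Let $t$ be a character of it, of order $4$ if $q\equiv3\pmod4$ and of order $q+1$ otherwise. Since $\Ind_{L/E}t$ is orthogonal, Shapiro's lemma gives a cocycle $z:W/P\to S$ with first coordinate $t$ on $W_L$. Put
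\[
\varphi_\pm=z^{\pm1}\varphi_0\cong\Ind_{L/F}(\kappa t^{\pm1}).
\]

The restriction of $\Ind_{L/K}\kappa$ to $P$ is a single orbit of distinct irreducible representations, which is disjoint from its dual. So the $2N'$ blocks of $\varphi_\pm$ are irreducible and pairwise distinct on $P$. Hence $\varphi_\pm$ are irreducible, and they are non-isomorphic because $t^2\ne1$. An element outside $W_K$ interchanges two complementary isotropic subspaces of odd dimension $N$. In the orthogonal case this gives $\det\varphi_\pm=\chi_0$.

The group $W$ permutes the coordinates of $S$ and their inverses transitively, so $S$ has no non-trivial invariant character. By Lemma~\ref{lem:cocycle}, the wild parts of $\varrho\varphi_\pm$ have the same $\gamma$-factors with $\tau$. It remains to show that the tame parts $B_\pm=(\varrho\varphi_\pm)^P$ are isomorphic. Conjugating by $\Gal(L/E)$ gives
\begin{equation}\label{eqn:minus}
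\varphi_-\cong\Ind_{L/F}(\kappa^\vee t),
\end{equation}
and we recall that homomorphisms into $\CG$ which are isomorphic as representations are conjugate in $\CG$.

If $Q=1$, then \eqref{eqn:minus} says that $\varphi_-$ is conjugate to $D^{-1}z\Pi$, while $\varphi_+=Dz\Pi$. As $D$ takes its values in $D(P)$, these two act in the same way on $P$-fixed vectors. So $B_+\cong B_-$.

Suppose $Q>1$. Lift $\alpha$ to $T^{1/N'}\mapsto-T^{1/N'}$. This lift fixes $t$, since $t(-1)=1$. So \eqref{eqn:minus} gives $\varphi_-\cong\alpha^*\varphi_+$, and $B_-\cong\alpha^*B_+$. As $N'$ is odd and $I/P$ is procyclic,
\[
v_2(|\varphi_+(I)|)\le\max\{v_2(Q+1),\,v_2(\operatorname{ord}t)\}.
\]
If $q\equiv1\pmod4$, then $v_2(\operatorname{ord}t)=1$, and Lemma~\ref{lem:alpha} gives $B_+\cong B_-$.

If $q\equiv3\pmod4$, then $v_2(\operatorname{ord}t)=2<v_2(q^2-1)$. Lemma~\ref{lem:alpha}, applied over $K$, shows that the characters of $B_\pm$ agree on $W_K$. Since $t$ has order $4$ and $N'$ is odd, $t$ is the restriction of a character of $K^\times/F^\times U_K^1$. We may therefore take $z$ with values in the centre of the Levi subgroup $\GL_N(\BC)$ containing $\varphi_0(W_K)$. For $w\notin W_K$, the element $\varphi_0(w)$ inverts this centre, so $\varphi_-(w)=z(w)^{-1}\varphi_+(w)z(w)$. As $z(w)$ preserves the $P$-fixed space, the characters of $B_\pm$ also agree at $w$.
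\end{proof}

\subsection{Dyadic even orthogonal groups}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Let $E=F(\varpi^{1/N})$, and let $\Pi:W\to\OO_N(\BC)$ be the permutation representation on the $N$th roots of $\varpi$. Let $\Delta=\{\pm1\}^N$ be the diagonal subgroup, so that $H^1(W,\Delta)$ is the group of quadratic characters of $E^\times$. In the notation of (C2), let $\Delta_j$ be the direct summand of $\Delta$ on which $\iota$ has eigenvalues $\zeta^{j2^i}$. It is $W$-stable and irreducible under $\iota$, and it lies in $\SO_N(\BC)$ if $N\nmid j$.

Put $e=e(F/\BQ_2)$. For odd $j<2Ne$, every character of $U_E^j/U_E^{j+1}$ extends to a quadratic character of $E^\times$. By (C2), projecting the corresponding cocycle to $\Delta_j$ does not change it on $W^{j/N}$. For non-trivial characters this gives cocycles with values in $\Delta_j$ and single jump $j/N$, which we call \emph{of level $j$}. Choose cocycles $x,y,z$ of levels $j,j',1$, where
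\[
(j,j')=\begin{cases}(N+2,\,3)&\text{if }N\ge5,\\ (11,\,5)&\text{if }N=3\text{ and }e\ge2,\\ (5,\,1)&\text{if }N=3,\ e=1\text{ and }q>2.\end{cases}
\]
In the last case take $y\ne z$ on $P$. In each case $j$ is prime to $N$, $2j'<j$, and $\Delta_j=\Delta_1$. Put
\[
\varphi=x\Pi\oplus xy\Pi,\qquad\varphi'=zx\Pi\oplus zxy\Pi.
\]
Both lie in $\SO_{2N}(\BC)$. The four summands are orthogonal and pure of slope $j/N$, so irreducible. They have the same restriction to $W^{j/N}$, a sum of $N$ distinct characters. As $1,y,z,yz$ are distinct in $H^1(W,\Delta)$, Clifford theory shows that the four summands are pairwise non-isomorphic.

Embed $\Delta_1$ diagonally in $\OO_N(\BC)\times\OO_N(\BC)$ and apply \eqref{eqn:weights} to $\Pi\oplus y\Pi$. The trivial character of $\Delta_1$ contributes equally to $\varrho\varphi$ and $\varrho\varphi'$. Let $\nu\ne1$, and let $\tau$ be irreducible with $\dim\tau<N$. The contribution of $\nu$ to the ratio of the $\gamma$-factors is the $\varepsilon$-factor over $M_\nu$ of
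\[
(\nu x\otimes\tau_{M_\nu})\otimes\bigl(Y_\nu\otimes(\nu z-1)\bigr).
\]
Measured over $F$, the first factor has slope at least $j/N$, and the second has slopes at most $j'/N$. By (DH), the contribution is $1$ provided $(\nu z)^{\dim Y_\nu}=1$. So it suffices to show that $\dim Y_\nu$ is even.

The diagonal copy of $\Delta_1$ lies in the $2$-torsion of a maximal torus $\SO_2(\BC)^N$. So $Y_\nu$ is a sum of weight spaces for non-zero weights, and it is stable under the even sign changes in the Weyl group. These form a $2$-group fixing no non-zero weight. Hence $\dim Y_\nu$ is even.
\end{proof}

\begin{rmk}\label{rmk:Q2}
For $N=3$ and $F=\BQ_2$, take $x,z$ of levels $5,1$. By Lemma~\ref{lem:unr}(1), the two summands of $x\Pi\oplus zx\Pi$ contribute the same sign to $\delta_{\chi_0}$ after twisting by $\tau$ with $\dim\tau\le2$. So this parameter is $\gamma$-equivalent to level $2$ to its twist by $\chi_0$, whose summands have a different determinant. Thus the standard bound is optimal for supercuspidal representations of $\SO_6(\BQ_2)$ as well.
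\end{rmk}

\subsection{The groups $\SO_{2N}$ with $N$ and $p$ odd}\label{sub:SO}

The proof of (1) follows that of \cite[Theorem 1.3]{AS}. The next lemma replaces the use there of admissible pairs.

\begin{lem}\label{lem:group}
Let $p$ be odd. A self-dual irreducible representation of $W$ of odd dimension is a character. An orthogonal irreducible representation of dimension $2N$, with $N\ge3$ odd, has non-trivial determinant.
\end{lem}

\begin{proof}
The image is finite, and metacyclic modulo the image of $P$. So it has a normal subgroup $O$ of odd order and $2$-power index. By Clifford theory, the restriction to $O$ is a sum of $2^j$ irreducible representations of the same odd dimension. In the first case the restriction is irreducible and self-dual, so trivial and one-dimensional. In the second it has two constituents of dimension $N$, which are not self-dual. They are then distinct and isotropic, and an element interchanging them has determinant $(-1)^N=-1$.
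\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SO}]
(1) Let $\varphi,\varphi'$ be parameters of generic supercuspidal representations which are $\gamma$-equivalent to level $N-1$. A unitary irreducible $\tau$ occurs in $\varphi$ exactly when $\gamma(s,\varphi\otimes\tau^\vee,\psi)$ has a pole at $s=1$. So $\varphi,\varphi'$ have the same constituents of dimension less than $N$. By Lemma~\ref{lem:group}, each has at most one further constituent, of even dimension between $N+1$ and $2N-2$. These have the same dimension and are $\gamma$-equivalent to level $N-1$, so they are isomorphic by \cite{JL,Ch}.

Conversely, apply Lemma~\ref{lem:sd} with $n=N-1$ and the same $m$ to two uniformizers whose ratio is a non-square. This gives orthogonal $\sigma_1,\sigma_2$ of the same slope, with $\det\sigma_1\det\sigma_2=\chi_0$. The parameters
\[
\sigma_1\oplus\sigma_2\oplus1\oplus\chi_0\qquad\text{and}\qquad\chi_0\sigma_1\oplus\chi_0\sigma_2\oplus1\oplus\chi_0
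\]
are multiplicity-free and non-isomorphic, with trivial determinant. By Lemma~\ref{lem:unr}(1), the signs $\delta_{\chi_0}(\sigma_i\otimes\tau)$ agree when $\dim\tau\le N-2$. So the parameters are $\gamma$-equivalent to level $N-2$.

(2) Take $\varphi_\pm:W\to\OO_{2N-4}(\BC)$ from Theorem~\ref{thm:odd}. Let $F_i/F$ be unramified of degree $i$, and let $\rho$ be induced from a faithful character of $F_4^\times/F_2^\times U_{F_4}^1$. Then $\rho$ is tame, irreducible and orthogonal, of dimension $4$ and determinant $\chi_0$. So $\varphi_\pm\oplus\rho$ are parameters of distinct generic supercuspidal representations. A representation of $\OO_{2N}(\BC)$ restricts to $\OO_{2N-4}(\BC)\times\OO_4(\BC)$ as a sum of products $\varrho_1\boxtimes\varrho_2$. If $\tau$ is irreducible with $\dim\tau\le N-3$, then $\varrho_2\rho\otimes\tau$ is pure of the same slope as $\tau$, which is not in $\CD_{N-2}$. Now Theorem~\ref{thm:odd} applies.

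(3) Let $\kappa$ be the $N$-dimensional representation constructed in the proof of Corollary~\ref{cor:odd}; the construction itself needs no hypothesis on $q$. Let $t$ be a unitary unramified character with $t^2\ne1$. The tempered parameters $t\kappa\oplus t^{-1}\kappa^\vee$ and $t\kappa^\vee\oplus t^{-1}\kappa$ are non-isomorphic. They are $\gamma$-equivalent to level $N-1$, by Lemma~\ref{lem:unr}(1) applied to $\kappa\sim_N\kappa^\vee$. If $p\nmid N$ or $q\equiv1\pmod4$, then Corollary~\ref{cor:odd} and Lemma~\ref{lem:unr}(1) allow us to apply Lemma~\ref{lem:exchange}, with $\GL_N(\BC)\subset\OO_{2N}(\BC)$ and $(\Sigma,\Sigma',z)=(\kappa,\kappa^\vee,t)$.
\end{proof}

\section{The exceptional group $\G_2$}\label{sec:G2}

An irreducible representation $\rho:W\to\SL_3(\BC)\subset\G_2(\BC)$ is a discrete parameter \cite[Lemma 2.4]{GS}, and its composite with the standard representation is $\rho\oplus1\oplus\rho^\vee$. Being trivial on the Deligne $\SL_2$, it is the parameter of a generic supercuspidal representation of $\G_2(F)$ \cite{HKT,GS}. The normalizer of $\SL_3(\BC)$ induces its outer automorphism, so $\rho$ and $\rho^\vee$ are conjugate in $\G_2(\BC)$.

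\begin{proof}[Proof of Theorem~\ref{thm:main} for $\G_2$]
If $p\ne3$, take $\kappa:W\to\SL_3(\BC)$ from Corollary~\ref{cor:odd}. If $p=3$, take $\kappa_1$ from Lemma~\ref{lem:kappa} with $Q=3$. Its determinant is tame, so it is the cube of a tame character, and we twist to obtain $\kappa$ with $\det\kappa=1$. Let $t$ be an unramified character of order $3$.

Since $\kappa$ is irreducible on $I$ and not self-dual on $P$, the representation $t\kappa$ is isomorphic to neither $t\kappa^\vee$ nor $t^{-1}\kappa$. So $t\kappa$ and $t\kappa^\vee$ are parameters of distinct generic supercuspidal representations.

We apply Lemma~\ref{lem:exchange} with $\CH=\SL_3(\BC)$ and $(\Sigma,\Sigma',z)=(\kappa,\kappa^\vee,t)$. Let $\varrho$ be an irreducible representation of $\SL_3(\BC)$. If its central character is trivial, there is nothing to check. Otherwise, by Lemma~\ref{lem:unr}(1), it is enough that $\varrho\kappa\sim_3\varrho\kappa^\vee$. For $p\ne3$ this is Corollary~\ref{cor:odd}. For $p=3$, the group $\kappa(W^{1/3})$ is the centre of $\SL_3(\BC)$, so $\varrho\kappa$ and $\varrho\kappa^\vee$ are both pure of slope $1/3$. Hence $t\kappa$ and $t\kappa^\vee$ are fully $\gamma$-equivalent to level $2$.
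\end{proof}

\end{document}
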